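\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ue}{\underline{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Db}{\overline{\mathcal{D}}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[A Liouville formula and collapsing singularities]{A Liouville formula for the mean field equation and sharp estimates at collapsing singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Lin, Tarantello and Yang \cite{llty} showed that solutions of the mean field equation with collapsing integer vortices blow up without concentrating when $\rho\notin8\pi\N$, and they gave sharp estimates for the bubbles. We give a short self-contained proof of these results. It rests on a version of Liouville's formula for variable coefficients: locally, $e^{-u/2}$ is the squared length of a holomorphic vector in a Hermitian metric which stays under control while $u$ blows up. Quantization of the mass then follows from Montel's theorem, and the sharp estimates follow from a computation with two polynomials. No earlier blow-up theorem is used. The argument also removes the logarithms from the error terms of \cite{llty}.
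\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the blow-up, as $t\to0$, of solutions of the mean field equation
\begin{equation}\label{mfe}
\Delta u_t^*+\rho\left(\frac{h^*e^{u_t^*}}{\int_Mh^*e^{u_t^*}}-1\right)=4\pi\sum_{i=1}^N\alpha_i(\delta_{q_i(t)}-1),\qquad\int_Mu_t^*=0.
\end{equation}
Here $M$ is a compact Riemann surface with a conformal metric of area one, $0<h^*\in C^2(M)$, $\rho>0$ and $\alpha_i\in\N$. The vortex points $q_i(t)$ are distinct. The first $d$ of them tend to a point $\q$, while the others, $q_i(t)=q_i\neq\q$ for $i>d$, do not move. The parameter $t$ runs through a sequence, and we pass to subsequences freely. Equation \eqref{mfe} describes conical metrics of prescribed curvature and arises in the study of self-dual vortices. Collapsing vortex points occur in the degree theory of Toda systems \cite{llyz}.

Let $G$ be the Green function, with $-\Delta G(\cdot,p)=\delta_p-1$ and $\int_MG(\cdot,p)=0$. Put
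\[
u_t=u_t^*+4\pi\sum_{i=1}^N\alpha_iG(\cdot,q_i(t)),\qquad I_t=\int_Mh^*e^{u_t^*},\qquad W_t=\frac{\rho h^*e^{u_t^*}}{I_t}.
\]
Then $u_t\in C^2(M)$ has mean zero and $-\Delta u_t=W_t-\rho$. We say that the solutions \emph{blow up} if $\max_Mu_t\to+\infty$. As $G$ is bounded below, this is the case whenever $\max_Mu_t^*\to+\infty$.

For fixed vortex points, blow-up was described by Brezis--Merle, Li--Shafrir and Bartolucci--Tarantello.
\medskip

\noindent{\bf Theorem A.} \cite{bm,ls,bt} {\em If no vortex point moves and the solutions blow up, then $W_t$ converges to a finite sum of Dirac masses with weights in $8\pi\N$. In particular $\rho\in8\pi\N$.}
\medskip

Lin and Tarantello \cite{lt} noticed that part of the mass may remain spread over $M$ when vortex points collapse. The weight of the atom is nevertheless quantized.
\medskip

\noindent{\bf Theorem B.} \cite{llyz,t} {\em If solutions of \eqref{mfe} blow up at $\q$, then the limit of $W_t$ has an atom at $\q$ with weight in $8\pi\N$.}
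\medskip

From Theorems A and B, Lee, Lin, Tarantello and Yang \cite{llty} obtained a full description of the blow-up for $\rho\notin8\pi\N$. Existence and uniqueness of such solutions were studied afterwards in \cite{lly,ll}. Our aim is a simpler proof of the main results of \cite{llty}, which we state with their original numbers.

\begin{theorem}\label{th1}
Let $\rho\notin8\pi\N$, let $u_t^*$ be solutions of \eqref{mfe} which blow up, and set $\alpha=\sum_{i=1}^d\alpha_i$. Then $\q$ is the only blow-up point. There are an integer $m$, with $1\le m\le\alpha/2$ and $8\pi m<\rho$, and a solution $w^*$ with mean zero of
\begin{equation}\label{limit}
\Delta w^*+(\rho-8\pi m)\left(\frac{h^*e^{w^*}}{\int_Mh^*e^{w^*}}-1\right)=4\pi(\alpha-2m)(\delta_\q-1)+4\pi\sum_{i>d}\alpha_i(\delta_{q_i}-1),
\end{equation}
such that $u_t^*-w^*\to0$ in $C^2_{\rm loc}(M\setminus\{\q\})$ and
\[
I_t\to I=\frac{\rho}{\rho-8\pi m}\int_Mh^*e^{w^*}.
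\]
\end{theorem}

The remaining results concern two collapsing vortices. Take a conformal coordinate $z$ centred at $\q$, in which the metric is $e^{\varphi}|dz|^2$ with $\varphi(0)=0$. Write $G(z,z')=-\frac1{2\pi}\log|z-z'|+R(z,z')$. We denote coordinate discs by $B_s(a)$, and $B_s=B_s(0)$. As in \cite{llty} we assume
\begin{equation}\label{two}
d=2,\qquad|\alpha_1-\alpha_2|\le1,\qquad q_1(t)=t\ue,\quad q_2(t)=-t\ue,\quad|\ue|=1.
\end{equation}
Let $\psi$ be a local solution of $\Delta\psi=\rho$ with $\psi(0)=0$ and $\nabla\psi(0)=0$, and consider
\[
v_t(y)=u_t(ty)-\log I_t-\psi(ty)+2(1+\alpha)\log t .
\]
The local masses at the two scales are
\[
\sigma_u=\frac1{2\pi}\lim_{s\to0}\lim_{t\to0}\int_{B_s}W_t,\qquad
m_v=\frac1{2\pi}\lim_{\Lambda\to\infty}\lim_{t\to0}\int_{B_{\Lambda t}}W_t .
\]
Integrals of $W_t$ are always taken with the area form of $M$.

\begin{theorem}\label{th2}
Assume \eqref{two} in Theorem \ref{th1}. Then $m\le\min\{\alpha_1,\alpha_2\}$, the functions $v_t$ blow up at exactly $m$ points $p_1,\dots,p_m\in\C\setminus\{\pm\ue\}$, and $\sigma_u=m_v=4m$.
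\end{theorem}

Fix $r_0>0$ and $\Lambda>1$ so that the discs $B_{4r_0}(p_i)$ are disjoint and lie in $B_\Lambda$. Let
\[
\lambda_{t,i}=\max_{\overline B_{r_0}(p_i)}v_t=v_t(p_{t,i}),\qquad y_{i,t}=tp_{t,i},\qquad G_t^{(2)}=4\pi\sum_{i=1}^2\alpha_iG(\cdot,q_i(t)).
\]

\begin{theorem}\label{th3}
In the situation of Theorem \ref{th2}:
\begin{enumerate}
\item[(i)] $\lambda_{t,i}+2(1+\alpha-2m)\log t=O(1)$ for every $i$;
\item[(ii)] $\exp(u_t-G_t^{(2)})\le C$ on $M\setminus B_{\Lambda t}$.
\end{enumerate}
\end{theorem}

To state the sharp estimates, put $h=h^*\exp(-4\pi\sum_{i\ge3}\alpha_iG(\cdot,q_i))$ and
\[
w_m=w^*+4\pi\sum_{i\ge3}\alpha_iG(\cdot,q_i),\qquad w=w_m+4\pi(\alpha-2m)G(\cdot,\q).
\]
Thus $he^{w_m}=h^*e^{w^*}$, and $u_t\to w+8\pi mG(\cdot,\q)$ away from $\q$.
\medskip

\noindent{\bf Definition 1.1.} We call $w$ \emph{non-degenerate} if $\phi=0$ is the only solution with mean zero of
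\[
\mathcal L\phi:=\Delta\phi+(\rho-8\pi m)\frac{he^{w_m}}{\int_Mhe^{w_m}}\left(\phi-\frac{\int_Mhe^{w_m}\phi}{\int_Mhe^{w_m}}\right)=0 .
\]

Finally, let $h_1=\rho h\exp\big(\varphi+\psi-4\pi\sum_{i=1}^2\alpha_iR(\cdot,q_i(t))\big)$ and
\[
\rho_{t,i}=\int_{B_{r_0t}(y_{i,t})}W_t,\qquad C_{t,i}=\tfrac18h_1(y_{i,t})\,|p_{t,i}-\ue|^{2\alpha_1}|p_{t,i}+\ue|^{2\alpha_2}.
\]
The factor $e^\varphi$ in $h_1$ is not written in \cite{llty}. It changes $\log C_{t,i}$ only by $O(t)$.

\begin{theorem}\label{th4}
In the situation of Theorem \ref{th2}, suppose that $w$ is non-degenerate. Then
\begin{gather}
\Big\|u_t-w-\sum_{i=1}^m\rho_{t,i}G(\cdot,y_{i,t})\Big\|_{C^1(M\setminus\bigcup_iB_{2r_0t}(y_{i,t}))}\le Ct|\log t|,\label{outer}\\
\begin{aligned}
&\lambda_{t,i}+2(1+\alpha-2m)\log t-\log I+w(y_{i,t})+2\log C_{t,i}\\
&\qquad-4\sum_{j\ne i}\log|p_{t,i}-p_{t,j}|+8\pi\sum_{j=1}^mR(y_{i,t},y_{j,t})=O(t),
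\end{aligned}\label{height}\\
\rho_{t,i}=8\pi+O(t^2),\qquad I_t=I+O(t).\label{masses}
\end{gather}
\end{theorem}

In \cite{llty} the error is $O(t\log t)$ in \eqref{height} and $O(t^2\log t)$ for $\rho_{t,i}$. The logarithm in \eqref{outer} can be removed as well; see the Appendix. We also recover the fact, proved in \cite{llty}, that the set $\{p_1,\dots,p_m\}$ is the unique solution of
\begin{equation}\label{location}
\frac{\alpha_1}{p_i-\ue}+\frac{\alpha_2}{p_i+\ue}=\sum_{j\ne i}\frac2{p_i-p_j},\qquad1\le i\le m.
\end{equation}
The separate example with a mollified source, Theorem B.2 of \cite{llty}, is not treated here.

The known proofs have several layers. Theorem B is proved in \cite{t} by induction on the number of vortices, from Theorem A, a Pohozaev identity between two scales, and the theorem of \cite{lwyz} on the mass of entire solutions. Theorem \ref{th3} is derived in \cite{llty} from Li's pointwise estimate \cite{l}, which is proved by moving planes. Theorem \ref{th4} requires in addition a second rescaling as in \cite{cl}, the kernel of the linearized Liouville operator, and a bootstrap between inner and outer errors. We use none of these, and we do not use Theorems A and B. Instead we show that near a blow-up point, up to a factor bounded in $C^2$,
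\[
e^{-u_t/2}=|(Q_t,L_t)|^2_{H_t}.
\]
Here $Q_t$ and $L_t$ are polynomials, and $H_t$ is a Hermitian metric on $\C^2$ with bounded gradient and Laplacian. The identity is exact and holds on a fixed disc, so there are no inner and outer expansions to match. Apart from it we need only linear elliptic estimates and elementary function theory. The method does use the hypothesis $h^*\in C^2$ of \cite{llty}, whereas \cite{t} proves quantization for Lipschitz weights.

Several ingredients are borrowed. For constant coefficients $H_t$ is constant, and the identity is Liouville's formula \cite{lio}. Its forms in terms of flat connections and Wronskians are standard for Toda systems \cite{jw,lwy}. It was combined with normal families to study blow-up, for constant coefficients, in \cite{gkr}. Bounding a connection by its curvature in a suitable gauge is the idea of Uhlenbeck's theorem \cite{u}, of which we need only an elementary case. The construction of holomorphic frames by the Cauchy transform is classical \cite[Chapter 2]{dk}. To locate the bubbles we use the Schwarzian derivative, following Nagasaki--Suzuki \cite{ns}; see also \cite{rz} and, for Toda systems with constant coefficients, \cite{n}. The passage between \eqref{location} and a differential equation is due to Stieltjes \cite[\S6.7]{sz}. What we have not found in the literature is the uniform formula for variable coefficients and its use in blow-up analysis.

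Section 2 contains the formula, and Section 3 the proof of Theorem \ref{th1}. Theorem \ref{th2} is proved in Section 4, and Theorems \ref{th3} and \ref{th4} in Section 5. Section 6 deals with \eqref{location}. The Appendix, which the proofs do not need, improves \eqref{outer}.

\section{A Liouville formula for variable coefficients}
We write $z=x_1+\ii x_2$, $\p=\p_z$, $\pb=\p_{\bar z}$ and $\Delta_0=4\p\pb$. Elements of $\C^2$ are columns, and matrices carry the operator norm. A family of Hermitian $2\times2$ matrix functions $H$ on a disc is \emph{controlled} if, for one constant $C$,
\begin{equation}\label{control}
C^{-1}\Id\le H\le C\,\Id,\qquad|\nabla H|+|\Delta_0H|\le C.
\end{equation}
By interior elliptic estimates, such a family is bounded in $C^{1,1/2}_{\rm loc}$ and hence precompact in $C^1_{\rm loc}$. For a holomorphic map $f$ into $\C^2$ we set
\[
|f|_H^2=f^*Hf,\qquad\Wr_H(f)=(\det H)^{1/2}\,\big|\det\big(f,\ f'+H^{-1}(\p H)f\big)\big|.
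\]
If $a$ is a holomorphic function and $T$ is an invertible holomorphic matrix, then
\begin{equation}\label{invariance}
\Wr_H(af)=|a|^2\Wr_H(f),\quad|Tf|_H=|f|_{T^*HT},\quad\Wr_H(Tf)=\Wr_{T^*HT}(f).
\end{equation}
The last identity holds because $(T^*HT)^{-1}\p(T^*HT)=T^{-1}H^{-1}(\p H)T+T^{-1}T'$.

\begin{proposition}\label{formula}
Let $P$ be holomorphic in $B_{r_1}$, and let the real function $\xi\in C^2(B_{r_1})$ satisfy
\[
\Delta_0\xi+8|P|^2e^\xi=g,\qquad|g|\le C_0 .
\]
Then on a smaller disc $B_r$ there are a holomorphic map $f$ into $\C^2$ and a Hermitian matrix function $H$ satisfying \eqref{control}, such that
\begin{equation}\label{liouville}
e^{-\xi/2}=|f|_H^2,\qquad|P|=\Wr_H(f).
\end{equation}
The constants $r$ and $C$ depend only on $r_1$ and $C_0$.
\end{proposition}

\begin{proof}
Step 1. We introduce a unitary connection with bounded curvature. Put
\[
A=\begin{pmatrix}-\frac14\p\xi&0\\Pe^{\xi/2}&\frac14\p\xi\end{pmatrix},\qquad\D=\p+A,\qquad\Db=\pb-A^*,\qquad s=\begin{pmatrix}e^{-\xi/4}\\0\end{pmatrix}.
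\]
Then
\begin{equation}\label{section}
\Db s=0,\qquad|s|^2=e^{-\xi/2},\qquad\det(s,\D s)=P.
\end{equation}
In $[\D,\Db]=-\p A^*-\pb A-[A,A^*]$ the off-diagonal entries vanish, because $P$ is holomorphic. The diagonal entries are $\pm(\frac12\p\pb\xi+|P|^2e^\xi)$. Therefore
\begin{equation}\label{curvature}
[\D,\Db]=\frac g8\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}

Step 2. We choose a unitary frame in which the connection is bounded. The operators
\[
\D_1=\D+\Db=\p_{x_1}+A-A^*,\qquad\D_2=\ii(\D-\Db)=\p_{x_2}+\ii(A+A^*)
\]
have skew-Hermitian coefficients of class $C^1$. Starting from $U(0)=\Id$, solve the linear ordinary differential equation $\D_2U=0$ on the axis $x_1=0$, and then $\D_1U=0$ on horizontal segments. This gives a unitary matrix function $U\in C^1(B_{r_1})$, and $\p_{x_1}U$ is also $C^1$. The matrix $\Theta=U^*\D_2U$ vanishes for $x_1=0$, and
\[
\p_{x_1}\Theta=U^*\D_1\D_2U=U^*[\D_1,\D_2]U=-2\ii\,U^*[\D,\Db]U .
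\]
By \eqref{curvature}, $|\Theta|\le C_0r_1/4$. For any matrix function $S$ we have
\[
\Db(US)=U\big(\pb S+\tfrac\ii2\Theta S\big),\qquad\D(US)=U\big(\p S-\tfrac\ii2\Theta S\big).
\]

Step 3. We correct $U$ to a holomorphic frame. The Cauchy transform
\[
\mathcal C\phi(z)=\frac1\pi\int_{B_{2r}}\frac{\phi(\eta)}{z-\eta}\,d^2\eta
\]
is a right inverse of $\pb$. It has norm at most $4r$ on $L^\infty(B_{2r})$, and it is bounded from $L^4(B_{2r})$ to $W^{1,4}(B_{2r})$ by the Calder\'on--Zygmund inequality. For small $r$, the Neumann series therefore solves $S=\Id-\frac\ii2\mathcal C(\Theta S)$, with
\[
|S-\Id|\le\tfrac12,\qquad\|S\|_{W^{1,4}(B_{2r})}\le C .
\]
The matrix $Y=US$ satisfies $\Db Y=0$ and $|Y|,|Y^{-1}|\le2$. Since $\pb Y=A^*Y\in W^{1,4}_{\rm loc}$, we have $Y\in W^{2,4}_{\rm loc}$, which justifies the differentiations below.

Let $J=Y^{-1}\D Y=S^{-1}(\p S-\frac\ii2\Theta S)$. It is bounded in $L^4(B_{2r})$, and
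\[
\pb J=Y^{-1}\Db\D Y=-Y^{-1}[\D,\Db]Y
\]
is bounded in $L^\infty$ by \eqref{curvature}. The matrix $J-\mathcal C(\pb J)$ is holomorphic and bounded in $L^4(B_{2r})$, so $|J|\le C$ in $B_r$.

Now set $H=Y^*Y$ and $f=Y^{-1}s$. From $\Db Y=0$ we get $\p H=HJ$, and then $\pb\p H=J^*HJ+H\pb J$. This proves \eqref{control}. Finally $\Db s=Y\pb f$ and $\D s=Y(\p f+Jf)$. Hence \eqref{section} shows that $f$ is holomorphic and satisfies \eqref{liouville}.
\end{proof}

\section{The proof of Theorem \ref{th1}}
From now on constants are independent of $t$, and $a\asymp b$ means $C^{-1}b\le a\le Cb$. We have $u_t=\int_MG(\cdot,x')W_t(x')$, where $G\ge-C$, $|\nabla_xG(x,x')|\le C/\dist(x,x')$ and $\int_MW_t=\rho$. Therefore
\begin{equation}\label{green}
u_t\ge-C,\qquad\int_{\{\dist(\cdot,p)<s\}}|\nabla u_t|\le Cs\quad\text{for all }p\in M,\ s>0.
\end{equation}
Jensen's inequality gives $I_t\ge\min h^*$. So we may assume that $I_t\to I\in(0,\infty]$, that $W_t$ converges weakly to a measure $\mu$, and that $u_t\to u$ in $L^1(M)$. Then $-\Delta u=\mu-\rho$.

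Given $p\in M$, take a small conformal chart centred at $p$, with metric $e^\varphi|dz|^2$. Let $P_t(z)=\prod(z-q_i(t))^{\alpha_i}$, where the product runs over those $i$, if any, for which $q_i(t)\to p$. Define $\ell_t$ and $\xi_t$ by
\[
\rho h^*e^{\varphi-4\pi\sum_{i=1}^N\alpha_iG(\cdot,q_i(t))}=8|P_t|^2e^{\ell_t},\qquad\xi_t=u_t+\ell_t-\log I_t .
\]
The functions $\ell_t$ converge in $C^2$ to a function $\ell$, and
\begin{equation}\label{local}
e^\varphi W_t=8|P_t|^2e^{\xi_t},\qquad\Delta_0\xi_t+8|P_t|^2e^{\xi_t}=g_t:=\Delta_0\ell_t+\rho e^\varphi=O(1).
\end{equation}
Proposition \ref{formula} gives, on a fixed disc, holomorphic maps $f_t$ and a controlled family $H_t$ with
\begin{equation}\label{rep}
e^{-\xi_t/2}=|f_t|^2_{H_t},\qquad|P_t|=\Wr_{H_t}(f_t).
\end{equation}

\begin{lemma}\label{quant}
We have $I<\infty$. There is a finite non-empty set $\mathcal B$ such that $u_t\to u$ locally uniformly in $M\setminus\mathcal B$. For $p\in\mathcal B$, the maps $f_t$ converge to a map vanishing at $0$ to some order $m\ge1$, and
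\[
\mu(\{p\})=8\pi m,\qquad2m\le\deg P_t .
\]
\end{lemma}

\begin{proof}
Fix any $p\in M$ and put $F_t=I_t^{-1/4}f_t$. By \eqref{green},
\[
|F_t|^2_{H_t}=e^{-(u_t+\ell_t)/2}\le C .
\]
By Montel's theorem and \eqref{control}, along a subsequence $F_t\to F$ and $H_t\to H$ in $C^1_{\rm loc}$. Since $|F|_H^2=e^{-(u+\ell)/2}$ almost everywhere, $F\not\equiv0$. Write $F=z^m\tilde F$ with $m\ge0$ and $\tilde F(0)\ne0$. Then $u+4m\log|z|$ is $C^1$ near $0$, and the flux of $\nabla u$ through small circles gives $\mu(\{p\})=8\pi m$.

As $M$ is compact, it follows that $e^{-u_t/2}\to e^{-u/2}$ uniformly on $M$, and that the limit has a finite zero set $\mathcal B$. This set is not empty, because $\max u_t\to\infty$. If $I=\infty$, then $W_t\to0$ locally uniformly outside $\mathcal B$, and $\rho=\mu(\mathcal B)\in8\pi\N$. This is excluded, so $I<\infty$ and $f_t\to I^{1/4}z^m\tilde F$. The second identity in \eqref{rep} now gives in the limit
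\[
|z|^{\deg P_t}=I^{1/2}|z|^{2m}\Wr_H(\tilde F)\le C|z|^{2m}.
\]
Hence $2m\le\deg P_t$.
\end{proof}

In the next two lemmas we fix $p\in\mathcal B$.

\begin{lemma}\label{normal}
After shrinking the disc and replacing $H_t$ by another controlled family, we may assume in \eqref{rep} that $H_t(0)=\kappa_t\Id$ and $f_t=(Q_t,L_t)$. Here $Q_t\to z^m$ is a monic polynomial of degree $m$, and $L_t\to0$ is a polynomial of degree less than $m$.
\end{lemma}

\begin{proof}
This is Weierstrass division. Let $f_t=(f_{t,1},f_{t,2})\to z^m(a,b)$. Exchanging the components if necessary, we may assume that $a$ has no zero in a small disc $\overline B_{r'}$. By Hurwitz's theorem $f_{t,1}=a_tQ_t$ there, with $Q_t\to z^m$ monic of degree $m$ and $a_t\to a$. Put
\[
b_t(z)=\frac1{2\pi\ii}\int_{\p B_{r'}}\frac{f_{t,2}(\eta)}{Q_t(\eta)}\,\frac{d\eta}{\eta-z},\qquad L_t=f_{t,2}-b_tQ_t .
\]
Then $b_t\to b$ and $L_t\to0$. By Cauchy's formula $L_t$ is a polynomial of degree less than $m$, because $(Q_t(\eta)-Q_t(z))/(\eta-z)$ is such a polynomial in $z$. Thus
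\[
f_t=T_t\begin{pmatrix}Q_t\\L_t\end{pmatrix},\qquad T_t=\begin{pmatrix}a_t&0\\b_t&1\end{pmatrix}.
\]
By \eqref{invariance} we may replace $f_t$ by $(Q_t,L_t)$ and $H_t$ by $T_t^*H_tT_t$, which is controlled on a smaller disc.

Completing the square gives $|(X_1,X_2)|^2_{H_t(0)}=\kappa_t(|X_1+\beta_tX_2|^2+|\beta_t'X_2|^2)$, with $\beta_t=O(1)$ and $\kappa_t,\beta_t'\asymp1$. The constant change of frame from $(Q_t,L_t)$ to $(Q_t+\beta_tL_t,\beta_t'L_t)$ finishes the proof.
\end{proof}

In this frame the second identity of \eqref{rep} gives
\begin{equation}\label{wronskian}
|P_t|=(\det H_t)^{1/2}\,\big|Q_tL_t'-Q_t'L_t+O(|Q_t|^2+|L_t|^2)\big| .
\end{equation}
For a scale $\e=\e_t\to0^+$, and for the vortices which tend to $p$, put
\[
\hat q_{i,t}=q_i(t)/\e,\qquad\hat Q_t(y)=\e^{-m}Q_t(\e y),\qquad\hat L_t(y)=\e^{-m}L_t(\e y).
\]
We call the scale \emph{admissible} if the $\hat q_{i,t}$ and the coefficients of $\hat Q_t-y^m$ and $\hat L_t$ stay bounded. We then denote their limits along a subsequence by $\hat q_i$, $\hat Q$ and $\hat L$.

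Since $f_t(0)\ne0$ by \eqref{rep}, there is a unique $\e_t^*>0$ for which the largest modulus of all these numbers is $1$. By Lemma \ref{normal}, $\e_t^*\to0$. So $\e_t^*$ is admissible.

\begin{lemma}\label{scaling}
For every admissible scale, $\hat L=0$ and $\hat Q$ divides $\Pi\hat Q''-\Sigma\hat Q'$, where
\[
\Pi(y)=\prod_i(y-\hat q_i),\qquad\Sigma(y)=\Pi(y)\sum_i\frac{\alpha_i}{y-\hat q_i}.
\]
\end{lemma}

\begin{proof}
Set $z=\e y$ in \eqref{wronskian} and divide by $\e^{2m-1}$. Since $\deg P_t\ge2m$, we obtain $\hat Q\hat L'-\hat Q'\hat L=0$ in the limit. So $\hat L/\hat Q$ is constant, and it vanishes because $\deg\hat L<m$.

Let $V_t(y)=\xi_t(\e y)+4m\log\e=-4\log|(\hat Q_t,\hat L_t)|_{H_t(\e y)}$. It follows that
\begin{equation}\label{gradV}
\p V_t\to-2\hat Q'/\hat Q\quad\text{locally uniformly outside the zeros of }\hat Q.
\end{equation}
By \eqref{green}, $\p V_t$ is bounded in $L^1_{\rm loc}(\C)$. By \eqref{local}, $\Delta_0V_t=\gamma_t-\omega_t$, where $\gamma_t=\e^2g_t(\e y)\to0$ uniformly and $\omega_t$ is a constant multiple of $\prod_i|y-\hat q_{i,t}|^{2\alpha_i}e^{V_t}$.

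Define the polynomials $\Pi_t,\Sigma_t$ like $\Pi,\Sigma$, with $\hat q_{i,t}$ in place of $\hat q_i$, and put
\[
\mathcal T_t=\Pi_t\big(\p^2V_t-\tfrac12(\p V_t)^2\big)-\Sigma_t\p V_t .
\]
Since $\Pi_t\p\omega_t=(\Pi_t\p V_t+\Sigma_t)\omega_t$, the terms containing $\omega_t$ cancel in $\pb\mathcal T_t$. Hence, in the sense of distributions on $\C$,
\[
4\pb\mathcal T_t=\Pi_t\p\gamma_t-(\Pi_t\p V_t+\Sigma_t)\gamma_t\to0 .
\]
Outside the zeros of $\hat Q$, \eqref{gradV} shows that $\mathcal T_t$ converges in distributions to
\[
\mathcal T=-2(\Pi\hat Q''-\Sigma\hat Q')/\hat Q.
\]
Let $y_0$ be a zero of $\hat Q$, and let $\chi$ be a cut-off function with small support which equals $1$ near $y_0$. Testing $\pb\mathcal T_t$ against $(y-y_0)^j\chi$ gives $\int(y-y_0)^j\,\mathcal T\,\pb\chi=0$ for every $j\ge0$. This says that $(y-y_0)^j\mathcal T$ has no residue at $y_0$. So $\mathcal T$ has no poles.
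\end{proof}

\noindent{\em Proof of Theorem \ref{th1}.} By Lemma \ref{quant}, $\mathcal B\subset\{\q,q_{d+1},\dots,q_N\}$. Suppose that $q_j\in\mathcal B$ for some $j>d$. At this point $\Pi=y$ and $\Sigma=\alpha_j$. The polynomial $y\hat Q''-\alpha_j\hat Q'$ has degree exactly $m-1$, since $m(m-1-\alpha_j)\ne0$ when $2\le2m\le\alpha_j$. It cannot be divisible by $\hat Q$, which contradicts Lemma \ref{scaling}. Hence $\mathcal B=\{\q\}$ and $1\le m\le\alpha/2$.

By elliptic estimates $u_t\to u$ in $C^2_{\rm loc}(M\setminus\{\q\})$. The function
\[
w^*=u-4\pi\alpha G(\cdot,\q)-4\pi\sum_{i>d}\alpha_iG(\cdot,q_i)
\]
has mean zero, $u_t^*-w^*\to0$ in $C^2_{\rm loc}(M\setminus\{\q\})$, and
\[
\mu=8\pi m\,\delta_\q+\frac\rho Ih^*e^{w^*}.
\]
The atom shows that $u_t^*$ is unbounded above near $\q$. Taking total masses gives $\rho-8\pi m=\frac\rho I\int_Mh^*e^{w^*}>0$, which is the formula for $I$. The equation $-\Delta u=\mu-\rho$ then becomes \eqref{limit}. \hfill$\square$

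\section{The bubbling analysis at scale $t$ and the proof of Theorem \ref{th2}}
We now assume \eqref{two}. We work in the disc $B_r$ around $\q$ given by Lemma \ref{normal}, and we set
\[
k=\alpha-2m\ge0,\qquad\delta=t^{k+2}\le t^2 .
\]
It will turn out that $\delta$ is the size of the bubbles. Since $|\alpha_1-\alpha_2|\le1$, the bound $m\le\alpha/2$ gives $m\le\min\{\alpha_1,\alpha_2\}$.

\begin{proposition}\label{roots}
The zeros $a_1,\dots,a_m$ of $Q_t$ satisfy $a_i/t\to p_i$, where the $p_i$ are distinct and different from $\pm\ue$. Moreover
\begin{gather}
|L_t(a_i)|=\frac{|P_t(a_i)|}{\kappa_t|Q_t'(a_i)|}\,(1+O(t))\asymp t^{m-1}\delta,\label{Lvalue}\\
\zeta_t:=\frac{L_t}{Q_t}=\sum_{i=1}^m\frac{c_i}{z-a_i},\qquad|c_i|\asymp\delta.\label{zeta}
\end{gather}
\end{proposition}

\begin{proof}
Take an admissible scale $\e$, with $t/\e\to\tau$. Lemma \ref{scaling} and a comparison of leading coefficients give
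\begin{equation}\label{jacobi}
(y^2-\tau^2\ue^2)\hat Q''-\big(\alpha y+(\alpha_1-\alpha_2)\tau\ue\big)\hat Q'=m(m-1-\alpha)\hat Q .
\end{equation}
The operator on the left is triangular in the basis $1,y,\dots,y^m$. Its diagonal entries $j(j-1-\alpha)$ are distinct for $0\le j\le m\le\alpha/2$. So \eqref{jacobi} has exactly one monic polynomial solution of degree $m$, and for $\tau=0$ this solution is $y^m$.

If $\tau=0$ for the scale $\e_t^*$, then $\hat q_1$, $\hat q_2$, $\hat Q-y^m$ and $\hat L$ all vanish. This contradicts the definition of $\e_t^*$. Thus $\e_t^*\le Ct$, and the scale $\e=t$ is admissible. We use it from now on, so that $\tau=1$.

Away from $\pm\ue$ the zeros of $\hat Q$ are simple, by uniqueness for the initial value problem for \eqref{jacobi}. If $\hat Q$ vanished to order $\nu\ge1$ at $\ue$, the lowest order term of \eqref{jacobi} would give $\nu(\nu-1-\alpha_1)=0$. Then $\nu=\alpha_1+1>m$, which is impossible. The same argument applies at $-\ue$. This proves the first assertion, and the $p_i$ are the zeros of $\hat Q$.

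Consequently $|P_t(a_i)|\asymp t^\alpha$ and $|Q_t'(a_i)|\asymp t^{m-1}$, while $L_t(a_i)=O(t^m)$ by admissibility. At $z=a_i$, \eqref{wronskian} reads
\[
|P_t(a_i)|=\kappa_t(1+O(t))\,|L_t(a_i)|\,\big|Q_t'(a_i)+O(t^m)\big| .
\]
This is \eqref{Lvalue}. Finally, \eqref{zeta} is the partial fraction expansion, with $c_i=L_t(a_i)/Q_t'(a_i)$.
\end{proof}

\noindent{\em Proof of Theorem \ref{th2}.} By definition,
\begin{equation}\label{vxi}
v_t(y)=(\xi_t-\ell_t-\psi)(ty)+2(1+\alpha)\log t .
\end{equation}
With \eqref{rep} this gives
\begin{equation}\label{vrough}
v_t=2(k+1)\log t-2\log\big(|\hat Q_t|^2+|\hat L_t|^2\big)+O(1).
\end{equation}
So $v_t\to-\infty$ locally uniformly outside the $p_i$. On the other hand $|\hat L_t(a_i/t)|\asymp t^{k+1}$ by \eqref{Lvalue}, and therefore
\begin{equation}\label{vpeak}
v_t(a_i/t)=-2(k+1)\log t+O(1)\to+\infty .
\end{equation}
Lemma \ref{quant} gives $\sigma_u=4m$. By \eqref{gradV} and the divergence theorem, for every large $\Lambda$,
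\[
\int_{B_{\Lambda t}}W_t=-\int_{\p B_\Lambda}\p_\nu V_t+O(t^2)\to8\pi m .
\]
Hence $m_v=4m$. \hfill$\square$

\section{The proof of Theorem \ref{th3} and Theorem \ref{th4}}
We first compare the maximum points with the zeros of $Q_t$.

\begin{lemma}\label{maxima}
We have $|y_{i,t}-a_i|\le Ct\delta$ and $\lambda_{t,i}=v_t(a_i/t)+O(t)$.
\end{lemma}

\begin{proof}
On the disc $\overline B_{r_0t}(tp_i)$, Proposition \ref{roots} gives
\[
|Q_t|\asymp t^{m-1}|z-a_i|,\qquad|Q_t'|\le Ct^{m-1},\qquad|L_t|+t|L_t'|\le Ct^{m-1}\delta .
\]
By \eqref{vxi}, the point $y_{i,t}$ minimizes $f_t^*\tilde H_tf_t$ on this disc, where $\tilde H_t=e^{(\ell_t+\psi)/2}H_t$. Comparison with the value at $a_i$ gives $|f_t(y_{i,t})|\le Ct^{m-1}\delta$, and so $|y_{i,t}-a_i|\le C\delta$. In particular the minimum is interior, and $|Q_t'(y_{i,t})|\asymp t^{m-1}$.

The matrix $\tilde H_t(0)$ is scalar and $\nabla\tilde H_t$ is bounded. Hence the equation $\p(f_t^*\tilde H_tf_t)=0$ at $y_{i,t}$ yields
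\[
|Q_t||Q_t'|\le|L_t||L_t'|+Ct|f_t||f_t'|+C|f_t|^2\le Ct^{2m-1}\delta ,
\]
where we used $\delta\le t^2$. This is the first estimate. It implies $|f_t(y_{i,t})-f_t(a_i)|\le Ct^m\delta\le Ct|f_t(a_i)|$, and the second estimate follows.
\end{proof}

\noindent{\em Proof of Theorem \ref{th3}.} Part (i) follows from Lemma \ref{maxima} and \eqref{vpeak}. For (ii), let
\[
\Omega_t=M\setminus\bigcup_iB_{r_0t/2}(a_i)\supset M\setminus B_{\Lambda t}.
\]
In $\Omega_t\cap B_r$ we have $|z-a_i|\asymp t+|z|$. So there
\[
|P_t|^2e^{\xi_t}\le C|P_t|^2|Q_t|^{-4}\le C(t+|z|)^{2k}\le C.
\]
Outside $B_r$ the functions $u_t$ are bounded. Hence
\begin{equation}\label{Wbound}
e^{u_t-G_t^{(2)}}+W_t\le C\quad\text{in }\Omega_t,
\end{equation}
which contains (ii). \hfill$\square$
\medskip

Next we separate the bubbles from the rest of $u_t$. Let $H_{jl}$ be the entries of $H_t$, and put $\Gamma_t=8\pi\sum_jG(\cdot,a_j)$. Since $f_t=Q_t\cdot(1,\zeta_t)$, the first identity of \eqref{rep} becomes
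\begin{equation}\label{split}
u_t=\Gamma_t+\tilde w_t+E_t\quad\text{in }B_r,
\end{equation}
where
\begin{align*}
\tilde w_t&=\log I_t-\ell_t-2\log H_{11}-8\pi\sum_jR(\cdot,a_j),\\
E_t&=-2\log\left(1+\frac{2\operatorname{Re}(H_{12}\zeta_t)+H_{22}|\zeta_t|^2}{H_{11}}\right).
\end{align*}
By \eqref{control}, $\tilde w_t$, $\nabla\tilde w_t$ and $\Delta\tilde w_t$ are bounded. The argument of the logarithm in $E_t$ is bounded away from zero, so $|E_t|\le C|\zeta_t|$ in $B_r$. In $\Omega_t\cap B_r$, \eqref{zeta} and $H_{12}(0)=0$ give
\[
|\zeta_t|\le\frac{Ct^2}{t+|z|},\qquad|\zeta_t'|\le\frac{Ct^2}{(t+|z|)^2},\qquad|H_{12}|\le C|z| .
\]
Therefore
\begin{equation}\label{Ebound}
|E_t|\le Ct^2\ \text{ and }\ |\nabla E_t|\le Ct\ \text{ in }\Omega_t\cap B_r,\qquad\int_{B_r}|E_t|\le Ct^2 .
\end{equation}

The masses and the heights can now be read off. Non-degeneracy is not needed for this step.

\begin{proposition}\label{inner}
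We have $\rho_{t,i}=8\pi+O(t^2)$ and
\begin{equation}\label{height0}
\begin{aligned}
&\lambda_{t,i}+2(k+1)\log t-\log I_t+\tilde w_t(0)+2\log C_{t,i}\\
&\qquad-4\sum_{j\ne i}\log|p_{t,i}-p_{t,j}|+8\pi\sum_jR(0,a_j)=O(t).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
The disc $B=B_{r_0t}(y_{i,t})$ contains $a_i$ and no other $a_j$, and $\p B\subset\Omega_t$. We have $\rho_{t,i}=-\int_{\p B}\p_\nu u_t+O(t^2)$. Insert \eqref{split}. The term $\Gamma_t$ contributes $8\pi+O(t^2)$. The term $\tilde w_t$ contributes $O(t^2)$, because its Laplacian is bounded. The term $E_t$ contributes $O(t^2)$ by \eqref{Ebound}.

By Lemma \ref{maxima}, \eqref{vxi} and \eqref{Lvalue},
\begin{align*}
\lambda_{t,i}-2(1+\alpha)\log t+\ell_t(0)&=-2\log\big(\kappa_t|L_t(a_i)|^2\big)+O(t)\\
&=2\log\kappa_t+4\log|Q_t'(a_i)|-4\log|P_t(a_i)|+O(t).
\end{align*}
We evaluate the three terms on the right from the definition of $\tilde w_t$, from $a_j/t=p_{t,j}+O(\delta)$, and from $h_1=8e^{\ell_t+\psi}$:
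\begin{align*}
2\log\kappa_t&=\log I_t-\ell_t(0)-\tilde w_t(0)-8\pi\sum_jR(0,a_j),\\
4\log|Q_t'(a_i)|&=4(m-1)\log t+4\sum_{j\ne i}\log|p_{t,i}-p_{t,j}|+O(t),\\
4\log|P_t(a_i)|&=4\alpha\log t+2\log C_{t,i}-2\ell_t(0)+O(t).
\end{align*}
Substitution gives \eqref{height0}.
\end{proof}

It remains to compare $\tilde w_t$ with $w$. Fix $\chi\in C_c^\infty(B_{2\Lambda})$ equal to $1$ on $B_\Lambda$. Let $\chi_t(z)=\chi(z/t)$, and define on all of $M$
\[
w_t=u_t-\Gamma_t-\chi_tE_t .
\]
In $B_r$ this function equals $\tilde w_t+(1-\chi_t)E_t$, so it has no singularities.

\begin{proposition}\label{regular}
If $w$ is non-degenerate, then
\[
\|w_t-w\|_{L^\infty(M)}+|I_t-I|\le Ct,\qquad\|\nabla(w_t-w)\|_{L^\infty(M)}\le Ct|\log t| .
\]
\end{proposition}

\begin{proof}
Step 1. We show that $w_t\to w$ in $C^1(M)$. By \eqref{Wbound}, $\Delta(u_t-\Gamma_t)$ is bounded in $\Omega_t$. By \eqref{split}, $\Delta E_t$ is then bounded in $\Omega_t\cap B_r$. Together with \eqref{Ebound} this gives
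\[
|\Delta w_t|\le C\ \text{ on }M,\qquad\int_Mw_t=-\int_M\chi_tE_t=O(t^2).
\]
So $w_t$ is precompact in $C^1(M)$. Away from $\q$ it converges to $u-8\pi mG(\cdot,\q)=w$.

Step 2. We derive an equation for $w_t$. The function $K=he^{-4\pi kG(\cdot,\q)}$ is bounded, and $Ke^w=he^{w_m}$. Outside $B_{2\Lambda t}$ we have $W_t=\frac\rho{I_t}he^{\Gamma_t-G_t^{(2)}}e^{w_t}$, where
\begin{equation}\label{weight}
he^{\Gamma_t-G_t^{(2)}}=K\,(1+O(t))\cdot
\begin{cases}
\big|P_t/(z^kQ_t^2)\big|^2&\text{in }B_r\setminus B_{2\Lambda t},\\
1&\text{in }M\setminus B_r.
\end{cases}
\end{equation}
Here $P_t/(z^kQ_t^2)=1+O(t/|z|)$. Put $\theta_t=t/(t+\dist(\cdot,\q))$. We obtain
\begin{equation}\label{eqwt}
\Delta w_t+\frac\rho{I_t}Ke^{w_t}-(\rho-8\pi m)=O(\theta_t)\quad\text{on }M.
\end{equation}
Inside $B_{2\Lambda t}$ this holds simply because the left side is bounded and $\theta_t\asymp1$. Note that $t\le C\theta_t$ and $\|\theta_t\|_{L^{3/2}}\le Ct$. Integrating \eqref{eqwt} gives
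\begin{equation}\label{integral}
\frac\rho{I_t}\int_MKe^{w_t}=\rho-8\pi m+O(t).
\end{equation}
Hence
\[
\mathcal F(w_t):=\Delta w_t+(\rho-8\pi m)\left(\frac{Ke^{w_t}}{\int_MKe^{w_t}}-1\right)=O(\theta_t).
\]

Step 3. We use the non-degeneracy. Equation \eqref{limit} says that $\mathcal F(w)=0$. So $\phi_t=w_t-w$ satisfies
\[
\mathcal L\phi_t=O\big(\theta_t+\|\phi_t\|_\infty^2\big).
\]
Between the subspaces of $W^{2,3/2}(M)$ and $L^{3/2}(M)$ of functions with mean zero, $\mathcal L$ is an injective compact perturbation of $\Delta$. It is therefore an isomorphism. Also $\mathcal L$ annihilates constants, $\int_M\phi_t=O(t^2)$, and $W^{2,3/2}\subset L^\infty$. It follows that
\[
\|\phi_t\|_\infty\le Ct+C\|\phi_t\|_\infty^2 .
\]
By Step 1 the last term can be absorbed, so $\|\phi_t\|_\infty\le Ct$. Then \eqref{integral} gives $I_t=I+O(t)$. Finally $\Delta\phi_t=O(\theta_t)$, and Green's formula gives
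\[
|\nabla\phi_t(x)|\le C\int_M\frac{\theta_t(x')}{\dist(x,x')}\,dx'\le Ct|\log t| .\qedhere
\]
\end{proof}

\noindent{\em Proof of Theorem \ref{th4}.} The estimates \eqref{masses} are contained in Propositions \ref{inner} and \ref{regular}. We have $\tilde w_t(0)=w_t(0)=w(0)+O(t)$, and $w$ and $R$ are of class $C^1$. So \eqref{height0} gives \eqref{height}. To prove \eqref{outer}, write
\[
u_t-w-\sum_i\rho_{t,i}G(\cdot,y_{i,t})=(w_t-w)+\chi_tE_t+\sum_i\big(8\pi G(\cdot,a_i)-\rho_{t,i}G(\cdot,y_{i,t})\big).
\]
Outside the discs $B_{2r_0t}(y_{i,t})$, the term $\chi_tE_t$ is $O(t)$ in $C^1$ by \eqref{Ebound}. On the same set, the $C^1$ norm of the last sum is at most
\[
C\sum_i\left(\frac{|a_i-y_{i,t}|}{t^2}+\frac{|\rho_{t,i}-8\pi|}t\right)\le Ct ,
\]
by Lemma \ref{maxima} and Proposition \ref{inner}. Proposition \ref{regular} bounds $w_t-w$. \hfill$\square$

\section{The uniqueness of the blow up points}
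Let $p_1,\dots,p_m$ be any distinct points different from $\pm\ue$, and let $\hat Q=\prod_i(y-p_i)$. With $\Pi$ and $\Sigma$ formed from $\hat q_1=\ue$ and $\hat q_2=-\ue$, we have
\[
\frac{\hat Q''(p_i)}{\hat Q'(p_i)}=\sum_{j\ne i}\frac2{p_i-p_j},\qquad\frac{\Sigma(p_i)}{\Pi(p_i)}=\frac{\alpha_1}{p_i-\ue}+\frac{\alpha_2}{p_i+\ue}.
\]
So \eqref{location} holds exactly when $\hat Q$ divides $\Pi\hat Q''-\Sigma\hat Q'$, that is, when $\hat Q$ solves \eqref{jacobi} with $\tau=1$. We saw in the proof of Proposition \ref{roots} that this equation has only one monic solution of degree $m$, and that its zeros are the blow-up points of $v_t$. Hence these points solve \eqref{location}, and they are the only solution up to order. Since \eqref{jacobi} is Jacobi's equation, the numbers $p_i/\ue$ are the zeros of the Jacobi polynomial of degree $m$ with parameters $(-\alpha_1-1,-\alpha_2-1)$.

\section{Appendix: The estimate \eqref{outer} without the logarithm}
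\begin{lemma}
The right side of \eqref{outer} can be replaced by $Ct$.
\end{lemma}

\begin{proof}
The logarithm entered only through the bound for $\nabla\phi_t$. We claim that the error in \eqref{eqwt} is in fact
\begin{equation}\label{better}
O\big(t+t^{1/5}\theta_t+\theta_t^2\big).
\end{equation}
This is clear in $B_{2\Lambda t}$ and outside $B_r$. In the remaining annulus it follows from \eqref{weight} if $k\ge1$, because then $K=O(|z|^2)$.

If $k=0$, then $\alpha_1=\alpha_2=m$, and in the annulus
\[
\frac{P_t}{Q_t^2}=1+\frac{2s_t}z+O\Big(\frac{t^2}{|z|^2}\Big),\qquad s_t=\sum_ja_j=O(t).
\]
On the other hand, \eqref{rep} and \eqref{invariance} give
\[
\Big|\frac{P_t}{Q_t^2}\Big|=\Wr_{H_t}\big((1,\zeta_t)\big)=(\det H_t)^{1/2}\,\big|(H_t^{-1}\p H_t)_{21}\big|+O\Big(\frac{t^2}{|z|^2}\Big).
\]
The first term on the right is bounded in $C^{0,1/2}$ near $0$. Comparing the oscillations of the two expressions on the circle $|z|=t^{4/5}$, we find $|s_t|\,t^{-4/5}\le Ct^{2/5}$. Thus $|s_t|\le Ct^{6/5}$, and \eqref{weight} proves the claim.

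Now subtract the equation of $w$ from \eqref{eqwt}, and use $\|\phi_t\|_\infty+|I_t-I|\le Ct$. We see that $\Delta\phi_t$ obeys the bound \eqref{better}. By scaling,
\[
\int_M\frac{\theta_t(x')^2}{\dist(x,x')}\,dx'\le Ct\sup_{y\in\C}\int_\C\frac{d^2y'}{|y-y'|(1+|y'|)^2}\le Ct .
\]
Green's formula therefore gives $|\nabla\phi_t|\le C(t+t^{6/5}|\log t|)\le Ct$.
\end{proof}

\end{document}
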